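\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bem}[1]{\textbf{#1}}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\JJ}{\mathcal J}
\newcommand{\LL}{\mathcal L}
\newcommand{\rc}{\mathcal{RP}}
\newcommand{\minus}{\smallsetminus}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\mitosis}{mitosis}
\DeclareMathOperator{\start}{start}
\DeclareMathOperator{\onset}{onset}
\newcommand{\dream}[3]{{\setlength{\arraycolsep}{2pt}%
  \begin{array}{|ccccc}\hline #1\\[-2pt] #2\\[-2pt] #3\end{array}}}

\begin{document}

\title{Mitosis recursion for subwords in Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

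\begin{abstract}
The mitosis rule of Knutson and Miller builds the reduced pipe dreams for a
permutation from those for a permutation covering it in weak order. We extend
the rule to an arbitrary word in an arbitrary Coxeter group. If the word
contains $w$, and $s$ is a simple reflection with $sw<w$, then each reduced
subword for $sw$ is produced exactly once from the reduced subwords for $w$.
The proof is bijective and covers nonreduced subwords too. For pipe dreams, we
also disprove the Knutson--Miller conjecture that poptotic mitosis orders are
shellings, and show that comparing generations in the opposite sequence gives
a shelling for every path in weak order.
\end{abstract}

\maketitle

\section{Introduction}

Reduced pipe dreams are the reduced subwords of one particular word, the
staircase word for the longest element of $S_n$. Mitosis \cite{KM05} generates
them by descending through weak order: by \cite[Theorem~15]{Mil}, the offspring
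of the reduced pipe dreams for $w$ partition the reduced pipe dreams for $ws_i$
whenever $ws_i<w$. Reduced subwords make sense for every word in every Coxeter
group, where they index the facets of subword complexes \cite{KM04}. Mitosis,
however, is phrased in terms of rows of a grid, and its proof in \cite{Mil}
counts offspring with Schubert polynomials. Our aim is to remove both the
restriction on the group and the restriction on the word
(Theorem~\ref{thm:main}).

The new ingredient is the notion of a \emph{tight} letter of a subword, one at
which the product read so far could not have been completed any earlier. In a
pipe dream, the tight letters are the crosses that precede the first elbow in
their row. General mitosis deletes one tight letter and moves some later tight
letters backward. The proof that this works uses only the basic properties of
Bruhat order collected in Lemma~\ref{l:facts}, and it finds the parent of each
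subword explicitly. On the staircase word the rule is exactly the original one
(Proposition~\ref{p:pipe}). Every finite Coxeter group has analogous words, on
which the rule alters at most three consecutive rows (Proposition~\ref{p:rows}).

We also settle the question about shellings that closes \cite{Mil}. Each path
down weak order gives a family tree of pipe dreams, and Knutson and Miller
conjectured that breadth-first search of this tree shells the pipe dream
complex when the path is poptotic \cite[Conjecture~21]{Mil}. For $216354$ this
fails on every path (Theorem~\ref{thm:counter}). It becomes true for all
permutations and all paths if the youngest generation, instead of the oldest,
is compared first (Theorem~\ref{thm:shell}).

Mitosis has been extended before in two directions. Tyurin \cite{Tyu} treated
nonreduced pipe dreams, and hence Grothendieck polynomials; that operator is
the staircase case of our nonreduced one. Kiritchenko \cite{Kir16,Kir23}
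defined mitosis on faces of polytopes and on skew pipe dreams in type~$C$,
where a mitosis theorem was proved by Fujita and Nishiyama \cite{FN}, building
on \cite{Fuj}. As explained in \cite{FN}, reduced skew pipe dreams are not
reduced subwords, so that theorem is separate from ours. Pilaud and Stump
\cite{PS} generate the reduced subwords for a fixed element of a finite Coxeter
group by flips. We use the same flips, but to pass from one group element to
another. The pattern of one deletion followed by a sequence of moves is taken
from \cite[Proposition~10]{Mil}.

Sections~\ref{s:subwords} and~\ref{s:alg} set up chute moves and mitosis for
subwords. Section~\ref{s:onset} introduces the statistic that lets mitosis be
run backward, and Section~\ref{s:thm} contains the main theorem.
Section~\ref{s:rows} specializes to words arranged in rows, including pipe
dreams. The last section, on shellings, concerns pipe dreams only.

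\section{Subwords}\label{s:subwords}

Let $(W,S)$ be a Coxeter system, finite or infinite, with Bruhat order $\le$.
Call $s\in S$ a \bem{left descent} of $x$ if $sx<x$, and a \bem{right descent}
if $xs<x$. The \bem{Demazure product} $*$ is the associative product on $W$
with
\[
  x*s=\max(x,xs)\quad\text{and}\quad s*x=\max(x,sx)\qquad\text{for }s\in S.
\]
By associativity, $x*y$ retains the left descents of $x$ and the right descents
of $y$.

Fix a word $Q=(q_1,\dots,q_m)$ in the alphabet $S$. It need not be reduced.

\begin{defn}
A \bem{subword} is a subset $D$ of $[m]=\{1,\dots,m\}$. Positions in $D$ are
\bem{crosses}, and the others are \bem{elbows}. Let $\delta(D)$ be the Demazure
product of the letters $q_k$ for $k\in D$, taken in order, and set
\[
  \delta_k(D)=\delta(D\cap[k]),\qquad v_k=\delta([k]),\qquad v=v_m .
\]
Write $\PP(w)$ for the set of subwords with $\delta(D)=w$. Those with
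$|D|=\length(w)$ are \bem{reduced}, and they form the set $\RR(w)$.
\end{defn}

\begin{lemma}\label{l:facts}
Let $x,y\in W$ and $s,q\in S$.
\begin{enumerate}
\item $x\le\delta(D)$ if and only if $D$ contains a member of $\RR(x)$.
\item The product $*$ preserves Bruhat order in each argument.
\item If $x\le y*q$ but $x\not\le y$, then $xq<x$ and $xq\le y$.
\item If $sx>x$, $xq>x$, and $\length(sxq)=\length(x)$, then $sx=xq$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part~1 is \cite[Lemma~3.4]{KM04}, and parts~2 and~3 follow by applying it to
concatenations of reduced words. Part~4 is the lemma in
\cite[Section~7.2]{Hum}.
\end{proof}

In particular, $\RR(w)$ is nonempty exactly when $w\le v$, and
$\delta_k(D)\le v_k$ for all $D$ and $k$.

\begin{defn}\label{d:chute}
A cross $k$ of $D$ is \bem{essential} if $\delta_k(D)\ne\delta_{k-1}(D)$. A
position $j\le k$ is a \bem{slot} for a position $k$ in $D$ if
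\[
  q_jz=zq_k,\qquad\text{where } z=\delta(\{h\in D\mid j<h<k\}).
\]
Thus $k$ is always a slot for itself. A \bem{chute move} at an essential cross
$k$ replaces $D$ by $(D\minus k)\cup T$, where $T$ is a set of slots for $k$
containing at least one position less than $k$. The move is \bem{simple} if
$|T|=1$.
\end{defn}

On reduced subwords, simple chute moves are flips in the sense of
\cite{KM04,PS}. We name them after the two-row moves of Bergeron and Billey
\cite{BB}, whose nonreduced versions appear in \cite{Tyu}. What matters here is
that a chute move at a known position can be undone in only one way.

\begin{lemma}\label{l:chute}
Fix a position $k$.
\begin{enumerate}
\item If a chute move at $k$ with set $T$ takes $E$ to $F$, then
$|F|=|E|-1+|T|$ and $\delta_{k-1}(F)=\delta_k(F)=\delta_k(E)$. Hence
$\delta_h(F)=\delta_h(E)$ for all $h\ge k$.
\item A subword $F$ results from a chute move at $k$ if and only if $q_k$ is a
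right descent of $\delta_{k-1}(F)$. In that case $F$ determines $E$ and $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $q=q_k$. For $R\subseteq[k-1]$, let $\sigma(R)$ be the set of slots $j<k$
for $k$ in $R$, and let $z_j=\delta(R\minus[j])$ and $\hat z_j=z_j*q$ for
$0\le j<k$. We make two claims.
\begin{enumerate}
\item[(a)] Inserting a member of $\sigma(R)$ into $R$, or deleting one from
$R$, changes neither $\sigma(R)$ nor $\delta(R)*q$.
\item[(b)] $q$ is a right descent of $\delta(R)$ if and only if $R$ meets
$\sigma(R)$.
\end{enumerate}
Since $\hat z_j$ is $z_j$ or $z_jq$, we have $j\in\sigma(R)$ if and only if
$q_j\hat z_j=\hat z_jq$. When this holds, $q_j\hat z_j<\hat z_j$, so
$q_j*\hat z_j=\hat z_j$. None of the elements $\hat z_h$ then depends on
whether $j\in R$. As $\hat z_0=\delta(R)*q$, this proves~(a).

If $j\in R\cap\sigma(R)$, then $z_{j-1}=\max(z_j,z_jq)$ has right descent $q$,
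and so does $z_0=\delta(R)$. Conversely, suppose $z_0$ has right descent $q$.
Since $z_{k-1}$ is the identity, there is a $j$ such that $z_{j-1}$ has this
descent and $z_j$ does not. Then $j\in R$ and $z_{j-1}=q_jz_j>z_j$, so
$j\in\sigma(R)$ by Lemma~\ref{l:facts}.4. This proves~(b).

By (b), a cross $k$ of $E$ is essential exactly when $E$ contains no slot for
$k$ other than $k$. This gives the formula for $|F|$. By (a) and (b), $q$ is a
right descent of $\delta_{k-1}(F)$, and
\[
  \delta_k(F)=\delta_{k-1}(F)=\delta_{k-1}(F)*q=\delta_{k-1}(E)*q=\delta_k(E).
\]
Finally, suppose only that $q$ is a right descent of $\delta_{k-1}(F)$. By (a),
a chute move producing $F$ must take for $T$ the set of all slots for $k$ in
$F$ that belong to $F$, and must start from $E=(F\minus T)\cup k$. By (a)
and~(b), these choices do define a chute move.
\end{proof}

\section{Mitosis algorithm}\label{s:alg}

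\begin{defn}
A position $k$ is \bem{tight} in $D$ if $\delta_k(D)\not\le v_{k-1}$.
\end{defn}

In other words, the first $k-1$ letters of $Q$ contain no reduced word for
$\delta_k(D)$. A tight position is necessarily an essential cross. Tightness
can be tested in one pass: start with $x=\delta_k(D)$, run through
$j=k-1,\dots,1$, and replace $x$ by $xq_j$ whenever that is shorter. The
position is tight unless the result is the identity.

Now fix $s\in S$. If $s$ is a left descent of $\delta(D)$, the \bem{pivot} of
$D$ is the least $k$ such that $s$ is a left descent of $\delta_k(D)$. It is an
essential cross, and Lemma~\ref{l:facts}.4 gives
\begin{equation}\label{eq:pivot}
  \delta_k(D)=\delta_{k-1}(D)\,q_k=s\,\delta_{k-1}(D)\qquad
  \text{at the pivot }k.
\end{equation}
Call $D$ \bem{fertile} if it has a pivot and the pivot is tight. All other
subwords are \bem{barren}.

\begin{defn}\label{d:mitosis}
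Let $D$ be fertile, with pivot $k_0$. A \bem{lineage} of $D$ consists of
positions $k_0<k_1<\dots<k_r$ that are tight in $D$, where $r\ge0$, and
subwords $E_0,\dots,E_r$ such that
\begin{enumerate}
\item $E_0=D\minus k_0$, and
\item $E_t$ results from $E_{t-1}$ by a chute move at $k_t$, for $1\le t\le r$.
\end{enumerate}
The last subword $E_r$ is an \bem{offspring} of $D$. Let $\mitosis_s^+(D)$ be
the set of all offspring of $D$, and $\mitosis_s(D)$ the set of those reached
by simple moves alone. Both sets are empty if $D$ is barren. The operators act
on sets of subwords by taking unions.
\end{defn}

So one deletes the pivot and then visits the later tight crosses in order,
leaving each in place or chuting it. Tightness always refers to the parent $D$,
whereas slots refer to the current subword. By Lemma~\ref{l:chute}, an
offspring has at least $|D|-1$ crosses, with equality exactly when it lies in
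$\mitosis_s(D)$.

\begin{example}\label{ex:B3}
In type $B_3$, with $s_1s_2$ of order $4$ and $s_2s_3$ of order $3$, take
$s=s_3$ and
\[
  Q=(s_1,\ \ s_2,s_1,s_2,\ \ s_3,s_2,s_1,s_2,s_3).
\]
Write subwords as strings of positions. The only reduced subword for
$s_3s_2s_1s_2s_3$ is $56789$. All of its crosses are tight, and its pivot
is~$5$. The simple moves, labeled by their positions, are
\[
\begin{array}{ccccccccc}
 6789&\xrightarrow{\ 6\ }&2789&\xrightarrow{\ 7\ }&2389&\xrightarrow{\ 8\ }
     &2349&\xrightarrow{\ 9\ }&2345\\
 \downarrow{\scriptstyle 6}&&&&\downarrow{\scriptstyle 8}\\
 4789&&&&2369
\end{array}
\]
These are the seven reduced subwords for $s_2s_1s_2s_3$. Unlike the offspring
of a pipe dream, they do not form a single chain.

For a nonreduced illustration, consider $\PP(s_3s_2)=\{56,58,568\}$. The
offspring of $56$ are the seven nonempty subsets of $246$. Position $8$ is not
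tight in $58$ or $568$, so $58$ has the single offspring $8$, while $568$
yields the same seven subsets with $8$ adjoined. Together these are the fifteen
members of $\PP(s_2)$.
\end{example}

\section{Onsets}\label{s:onset}

To reverse mitosis, we must read off from an offspring where its last move took
place.

\begin{defn}
A subword $E$ is \bem{admissible} if $s*\delta(E)\le v$. Its \bem{onset} is
then
\[
  \onset(E)=\min\{k\mid s*\delta_k(E)\le v_k\}.
\]
\end{defn}

The onset is positive, since $v_0$ is the identity. If $s*\delta_k(E)\le v_k$
with $k<m$, then
\[
  s*\delta_{k+1}(E)\le s*\delta_k(E)*q_{k+1}\le v_{k+1}.
\]
Hence $E$ is admissible with onset $k$ as soon as the defining inequality holds
at $k$ and fails at $k-1$.

\begin{lemma}\label{l:forward}
A fertile subword $D$ is admissible, and its onset is its pivot. In a lineage
of $D$, each $E_t$ is admissible and barren, has onset $k_t$, and satisfies
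\begin{equation}\label{eq:track}
  s*\delta_h(E_t)=\delta_h(D)\qquad\text{for all }h\ge k_t.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:pivot}, both $s*\delta_{k_0-1}(D)$ and $s*\delta_{k_0}(D)$ equal
$\delta_{k_0}(D)$. This element lies below $v_{k_0}$ but, by tightness, not
below $v_{k_0-1}$. Thus $\onset(D)=k_0$.

For $t=0$, equation \eqref{eq:track} holds at $h=k_0$ by \eqref{eq:pivot}, and
it persists because $E_0$ and $D$ agree after $k_0$. It follows for all $t$ by
Lemma~\ref{l:chute}.1. Moreover, $\delta_{k_t-1}(E_t)=\delta_{k_t}(E_t)$, by
construction if $t=0$ and by the same lemma otherwise. Therefore
$s*\delta_{k_t-1}(E_t)$ and $s*\delta_{k_t}(E_t)$ both equal $\delta_{k_t}(D)$,
and tightness gives $\onset(E_t)=k_t$. This position is not an essential cross
of $E_t$, so it is not a pivot. By the first paragraph, $E_t$ is barren.
\end{proof}

\begin{lemma}\label{l:backward}
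Let $E$ be admissible and barren. Put $k=\onset(E)$, $x=\delta_{k-1}(E)$, and
$q=q_k$.
\begin{enumerate}
\item If $xq>x$, then $k\notin E$, and $E\cup k$ is fertile with pivot $k$.
\item If $xq<x$, then $E$ results by a chute move at $k$ from a unique subword
$E'$. This subword is admissible and barren, and $\onset(E')<k$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $x\le v_{k-1}$ but $s*x\not\le v_{k-1}$, so $s*x=sx>x$. On the other
hand, $sx\le s*\delta_k(E)\le v_{k-1}*q$. Lemma~\ref{l:facts}.3 yields
\begin{equation}\label{eq:sxq}
  \length(sxq)=\length(x)\qquad\text{and}\qquad sxq\le v_{k-1}.
\end{equation}

If $xq>x$, then $\delta_k(E\cup k)=xq=sx$ by Lemma~\ref{l:facts}.4. Since $s$
is a left descent of $sx$ and not of $x$, the pivot of $E\cup k$ is $k$. It is
tight because $sx\not\le v_{k-1}$. So $E\cup k$ is fertile, and in particular
it differs from $E$.

If $xq<x$, then Lemma~\ref{l:chute} supplies a unique $E'$. It has
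$\delta_k(E')=x$ with $k$ essential, so $\delta_{k-1}(E')=xq$. By
\eqref{eq:sxq} we have $sxq>xq$ and $s*\delta_{k-1}(E')=sxq\le v_{k-1}$. Thus
$E'$ is admissible with onset less than $k$. If $E'$ were fertile, its pivot
would be less than $k$ by Lemma~\ref{l:forward}. Then $s$ would be a left
descent of $xq$, which it is not.
\end{proof}

\section{Mitosis theorem}\label{s:thm}

\begin{thm}\label{thm:main}
Let $Q$ be any word in any Coxeter system $(W,S)$. Suppose that $Q$ contains a
reduced word for $w$, and that $s\in S$ satisfies $sw<w$. Then there are
disjoint unions
\begin{align}
  \RR(sw)&=\bigsqcup_{D\in\RR(w)}\mitosis_s(D),\label{eq:reduced}\\
  \PP(sw)\sqcup\{E\in\PP(w)\mid E\text{ is barren}\}
     &=\bigsqcup_{D\in\PP(w)}\mitosis^+_s(D).\label{eq:all}
\end{align}
Each offspring arises from exactly one lineage, and all offspring of $D$ have
the same Demazure product as $D$ with its pivot deleted. Consequently, if $Q$
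is a reduced word for $v$, then
\begin{equation}\label{eq:iterate}
  \RR(u)=\mitosis_{t_d}\cdots\mitosis_{t_1}([m])
\end{equation}
whenever $u=t_d\cdots t_1v$ with $t_1,\dots,t_d\in S$ and
$\length(u)=\length(v)-d$.
\end{thm}
\begin{proof}
We claim that each admissible barren subword $E$ ends exactly one lineage of
exactly one fertile subword. Use induction on $k=\onset(E)$, with $x$ and $q$
as in Lemma~\ref{l:backward}. Any lineage ending at $E$ has $k_r=k$, by
Lemma~\ref{l:forward}. If $r=0$ then $xq>x$, because the pivot is essential. If
$r>0$ then $xq<x$, by Lemma~\ref{l:chute}.2.

When $xq>x$, the only candidate is therefore the lineage of $E\cup k$ with
$r=0$, and Lemma~\ref{l:backward}.1 shows that it exists. When $xq<x$, a
lineage ending at $E$ must consist of a lineage ending at the subword $E'$ of
Lemma~\ref{l:backward}.2, followed by the move at $k$. By induction, $E'$ ends
a unique lineage of a unique $D$, and the last position in that lineage is
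$\onset(E')<k$. By \eqref{eq:track},
\[
  \delta_k(D)=s*\delta_k(E')=s*x\not\le v_{k-1}.
\]
So $k$ is tight in $D$, and the lineage does extend to $E$. The claim follows.

Members of $\PP(sw)$ have no pivot. The left side of \eqref{eq:all} is thus the
set of barren $E$ with $s*\delta(E)=w$, and these are admissible because
$w\le v$. By Lemma~\ref{l:forward}, every offspring $E$ of a subword $D$ is
barren with $s*\delta(E)=\delta(D)$. Hence the claim proves \eqref{eq:all} and
the uniqueness of lineages. The assertion about Demazure products follows from
Lemma~\ref{l:chute}.1.

If $D\in\RR(w)$ and $E\in\mitosis_s(D)$, then $\delta(E)\in\{w,sw\}$ and
$|E|=\length(w)-1$, which forces $E\in\RR(sw)$. Conversely, the parent
$D\in\PP(w)$ of any $E\in\RR(sw)$ satisfies
\[
  \length(w)\le|D|\le|E|+1=\length(w).
\]
So $D$ is reduced and $E\in\mitosis_s(D)$. This proves \eqref{eq:reduced}.
Iterating from $\RR(v)=\{[m]\}$ gives \eqref{eq:iterate}.
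\end{proof}

The hypothesis on $Q$ cannot be dropped, since $\RR(sw)$ may be nonempty when
$\RR(w)$ is empty. If $W$ is finite and $Q$ is a reduced word for its longest
element $w_0$, then \eqref{eq:iterate} applies to every $u\in W$.

For a Weyl group, this gives a recursion for localizations of equivariant
Schubert classes. Let $Q$ be reduced, and put
$\beta_j=q_1\cdots q_{j-1}(\alpha_{q_j})$, where $\alpha_s$ is the simple root
for~$s$. The formula of Andersen--Jantzen--Soergel and Billey \cite{AJS,Bil}
says that the restriction $\xi^u(v)$ of the Schubert class of $u$ to the fixed
point $v$ is $\sum_{D\in\RR(u)}\prod_{j\in D}\beta_j$.

\begin{cor}
Let $Q$ be a reduced word for $w_0$ in a finite Weyl group, and let
$t_d\cdots t_1$ be a reduced expression for $uw_0$. Then for every $k$,
\[
  \xi^u(v_k)=\sum_D\ \prod_{j\in D}\beta_j,
\]
summed over those $D\in\mitosis_{t_d}\cdots\mitosis_{t_1}([m])$ that are
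contained in $[k]$.
\end{cor}
\begin{proof}
Apply the formula to $(q_1,\dots,q_k)$, and use \eqref{eq:iterate}.
\end{proof}

\section{Rows and pipe dreams}\label{s:rows}

Suppose $W$ is finite, list the members of $S$ as $t_1,\dots,t_n$, and let
$W_r$ be the subgroup generated by $t_1,\dots,t_r$. Say that $Q=Q_1\cdots Q_n$
is \bem{arranged in rows} $Q_1,\dots,Q_n$ if each prefix $Q_1\cdots Q_r$ is a
reduced word for the longest element of $W_r$. Such words exist for every
listing of $S$, and the word in Example~\ref{ex:B3} is one. On these words,
mitosis is local.

\begin{prop}\label{p:rows}
Let $Q$ be arranged in rows, and suppose that $s=t_i$ commutes with
$t_1,\dots,t_{h-1}$, where $h\le i$. Then every member of $\mitosis_s^+(D)$
agrees with $D$ outside the rows $Q_h,\dots,Q_i$.
\end{prop}
\begin{proof}
Let $l$ be the last position in $Q_i$. For any subword $E$, the element
$s*\delta_l(E)$ lies in $W_i$ and hence below $v_l$. By Lemma~\ref{l:forward},
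all positions $k_t$ in a lineage are at most $l$. They also come after
$Q_{i-1}$, because no element of $W_{i-1}$ has descent $s$.

It remains to exclude a slot $j$ in $Q_1\cdots Q_{h-1}$ for $k=k_t$ in
$E=E_{t-1}$. Given such a slot, let $F=(E\minus k)\cup j$, and let $a$ be the
longest element of $W_{h-1}$. Under the Demazure product, $a$ absorbs every
letter of the first $h-1$ rows. So Lemma~\ref{l:chute} gives
\[
  a*\delta_{k-1}(E)=a*\delta_{k-1}(F)=a*\delta_k(E).
\]
Since $s*a=a*s$, equation \eqref{eq:track} turns this into
$a*\delta_{k-1}(D)=a*\delta_k(D)$. But then
$\delta_k(D)\le a*v_{k-1}=v_{k-1}$, contradicting tightness.
\end{proof}

If the Coxeter diagram is a path listed from end to end, as it can be in types
$A$, $B$, $F$, $H$, and $I$, then only two adjacent rows change. In types $D$
and $E$ the Bourbaki numbering confines the changes to three consecutive rows.

We turn to $W=S_n$, with $s_a$ the transposition of $a$ and $a+1$. Place the
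letter $s_{i+j-1}$ in each box $(i,j)$ with $i+j\le n$, in matrix coordinates,
so that rows are now numbered from the top. The \bem{staircase word} reads the
rows from bottom to top, each from left to right. Its subwords are \bem{pipe
dreams}, and boxes outside the staircase count as elbows. The usual set of
reduced pipe dreams for $w$ is $\rc(w)=\RR(w^{-1})$. Thus a member of $\rc(w)$,
read backward, spells a reduced word for $w$.

The notation of \cite[Section~3]{Mil} is as follows. The first elbow of row $i$
is in column $\start_i(D)$, and
\[
  \JJ_i(D)=\{j<\start_i(D)\mid (i+1,j)\notin D\}.
\]
For $p\in\JJ_i(D)$, the pipe dream $D_p$ comes from $D$ by erasing $(i,p)$ and
lowering the cross $(i,j)$ to $(i+1,j)$ for each $j<p$ in $\JJ_i(D)$.

We also need a map in the other direction. Given a pipe dream $E$, let
$p=\start_{i+1}(E)$. Define $\pi_i(E)$ by exchanging rows $i$ and $i+1$ in the
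columns left of $p$, and making $(i,p)$ a cross.

\begin{prop}\label{p:pipe}
The tight crosses of a pipe dream $D$ are the boxes $(r,c)$ with
$c<\start_r(D)$. If $\JJ_i(D)=\{p_1<\dots<p_J\}$, then
\begin{align*}
  \mitosis_{s_i}(D)&=\{D_{p_1},\dots,D_{p_J}\},\\
  \mitosis^+_{s_i}(D)&=\mitosis_{s_i}(D)\cup
     \{D_{p_t}\cup D_{p_{t+1}}\mid 1\le t<J\}.
\end{align*}
The parent of a barren pipe dream $E$ is $\pi_i(E)$.
\end{prop}
\begin{proof}
Follow the one-line notation of $\delta_k(D)$ as $k$ grows. The rows below row
$r$ use only letters $s_a$ with $a>r$, and they spell the longest element of
the subgroup $H$ generated by those letters. While row $r$ is read, the value
$r$ starts in place $r$, advances one place for each cross left of
$\start_r(D)$, and then stays still. So if $k$ is the box $(r,c)$, every
permutation below $v_{k-1}$ fixes $1,\dots,r-1$ and has the value $r$ in some
place $b\le r+c-1$. Conversely, such a permutation has the form
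$ys_r\cdots s_{b-1}$ with $y\in H$, so it lies below $v_{k-1}$. Therefore
$(r,c)$ is tight exactly when $c<\start_r(D)$.

The pivot for $s_i$ is the cross that exchanges the values $i$ and $i+1$. A
tight cross in row $r$ exchanges $r$ with a larger value, so $D$ is fertile
exactly when $i$ passes $i+1$ during row $i$. As that row begins, the value
$i+1$ is in place $i+\start_{i+1}(D)$. Hence $D$ is fertile if and only if
$\start_{i+1}(D)<\start_i(D)$, that is, $J>0$. The pivot is then $(i,p_1)$, and
deleting it leaves $D_{p_1}$.

Next we check that $(i+1,p_t)$ is a slot for $(i,p_{t+1})$ in $D_{p_t}$. These
boxes carry the letters $s_a$ and $s_b$, where $a=i+p_t$ and $b=i+p_{t+1}-1$.
The columns strictly between them contribute the reduced product
\[
  z=(s_{a+1}\cdots s_b)(s_a\cdots s_{b-1}).
\]
Every other cross read between the two boxes has index at least $b+2$ or at
most $a-2$, so its letter commutes with $s_a,\dots,s_b$. Since $z(b)=a$ and
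$z(b+1)=a+1$, we get $s_az=zs_b$, as required.

Assume inductively that $D_{p_t}$ ends a lineage whose last position is
$(i,p_t)$. The cross $(i,p_{t+1})$ is tight in $D$, so it is essential in
$D_{p_t}$ by \eqref{eq:track}. Chuting it to the slot just found gives
$D_{p_{t+1}}$, and occupying both boxes gives $D_{p_t}\cup D_{p_{t+1}}$. Thus
all of the listed pipe dreams are offspring of $D$.

Finally, let $E$ be barren, and put $p=\start_{i+1}(E)$ and $D=\pi_i(E)$. Then
$p\in\JJ_i(D)$ and $D_p=E\minus(i,p)$. If $(i,p)\notin E$, then $E=D_p$.
Otherwise row $i$ of $E$ has an elbow left of $p$, because $E$ is barren. Then
$p$ has a predecessor $p'$ in $\JJ_i(D)$, and $E=D_{p'}\cup D_p$. So every
barren pipe dream is listed among the offspring of $\pi_i(E)$. By
Theorem~\ref{thm:main} it has no other parent, and the lists are complete.
\end{proof}

\begin{remark}
For the staircase word, \eqref{eq:reduced} and \eqref{eq:iterate} are therefore
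\cite[Theorem~15]{Mil}, obtained here without Schubert polynomials. The
operator $\mitosis^+_{s_i}$ is then Tyurin's, and \eqref{eq:all} corresponds to
\cite[Theorem~4.1]{Tyu}.
\end{remark}

\section{Mitosis orders}\label{s:orders}

Fix a path in weak order from $w_0$ down to $w=w_0s_{i_1}\cdots s_{i_d}$ in
$S_n$, and let $D_0$ be the full staircase. Each $E\in\rc(w)$ has a unique
expression
\[
  E=(\cdots((D_0)_{c_1})_{c_2}\cdots)_{c_d},
\]
in which step $t$ acts on rows $i_t$ and $i_t+1$. Call $(c_1,\dots,c_d)$ the
\bem{record} of $E$. With $i=i_d$, it consists of the record of $\pi_i(E)$
followed by $c_d=\start_{i+1}(E)$. Note that $(i,c_d)$ is an elbow of $E$.

\begin{defn}
The \bem{breadth-first order} on $\rc(w)$ compares two records at the first
entry where they differ. The \bem{youngest-first order} compares them at the
last entry where they differ. In both, the smaller entry comes earlier.
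\end{defn}

The first of these is the order given by breadth-first search in
\cite[Section~6]{Mil}. Let $\LL_w$ be the simplicial complex whose facets are
the complements of the members of $\rc(w)$. A total order on $\rc(w)$ is a
\bem{shelling} of $\LL_w$ if, whenever $E'$ precedes $E$, there is some $E''$
preceding $E$ such that $E''\minus E$ is a single box belonging to $E'$.

A path is \bem{poptotic} if every reduced pipe dream met before its end has an
offspring at the next step. Such paths exist for all $w$
\cite[Proposition~19]{Mil}. The conjecture \cite[Conjecture~21]{Mil} asserts
that their breadth-first orders are shellings. We first prove the
youngest-first version, which needs no condition on the path.

For reduced subwords $E$ and $E'$ with the same product, write $E\to E'$ if
$E'=(E\minus z)\cup y$ for positions $z\in E$ and $y\notin E$ with $y<z$. The
next lemma is anticipated in \cite[Remark~4.5]{KM04}. Its proof is the
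uniqueness of greedy facets, as in \cite{PS}.

\begin{lemma}\label{l:flip}
A total order on $\rc(w)$ is a shelling if $E$ precedes $E'$ whenever
$E\to E'$.
\end{lemma}
\begin{proof}
Suppose $E'$ precedes $E$, and put $P=E\cup E'$. Among the members of $\rc(w)$
contained in $P$, call $G$ a source if no $G'$ among them satisfies $G'\to G$.
If $k\in P\minus G$ and $q_k$ is a right descent of $\delta_k(G)$, then the
exchange condition produces such a $G'$. So for a source $G$, a position
$k\in P$ lies in $G$ if and only if $q_k$ is a right descent of $\delta_k(G)$.
This determines $G$, working backward from $\delta_m(G)=w^{-1}$.

The earliest member of $\rc(w)$ inside $P$ is a source, and it is not $E$.
Hence $E$ is not a source, and $E''\to E$ for some $E''\subseteq P$. This $E''$
meets the shelling condition.
\end{proof}

\begin{thm}\label{thm:shell}
For every $w\in S_n$ and every path from $w_0$ down to $w$, the youngest-first
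order is a shelling of $\LL_w$.
\end{thm}
\begin{proof}
We verify the hypothesis of Lemma~\ref{l:flip} by induction on $d$, the case
$d=0$ being vacuous. Let $E\to E'=(E\minus z)\cup y$, and put $i=i_d$ and
$p=\start_{i+1}(E)$. Since $E$ and $E'$ are reduced, have the same product, and
agree after $z$, we have $\delta_z(E)=\delta_{z-1}(E')\le v_{z-1}$. So $z$ is
not tight in $E$, and Proposition~\ref{p:pipe} gives $\start_{i+1}(E')\ge p$.
If the inequality is strict, then $E$ precedes $E'$.

Otherwise the records have the same last entry, and it suffices to show that
$\pi_i(E)\to\pi_i(E')$. Here $E$ and $E'$ agree at $(i,p)$ and at $(i+1,c)$ for
all $c\le p$. The two parents therefore differ just at the images of $y$ and
$z$ under the map that lowers $(i,c)$ to $(i+1,c)$ for $c<p$. These images are
read in the same order as $y$ and $z$, unless $z=(i,c)$ and $y=(i+1,c')$ with
$c<p<c'$. In that case, the portions of $E$ and $E'$ from $y$ through $z$ would
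be reduced words for the same permutation, with the letter $s_{i+c'}$ occurring
in only one of them. This is impossible.
\end{proof}

Breadth-first orders respect only some of the relations $E\to E'$. Consider a
rectangle in $E$, with at least two rows and two columns, whose only elbows are
its northwest, southwest, and southeast corners. A \bem{rectangle move}
transfers its northeast cross to its southwest corner. These are the
generalized chute moves of \cite{BB,Rub}. For two-row moves and poptotic paths,
the last assertion below is stated without proof in \cite[Section~6]{Mil}.

\begin{lemma}\label{l:rect}
Let $ws_i>w$, and suppose a rectangle move takes $E\in\rc(w)$ to
$E'\in\rc(w)$. Then either
\begin{enumerate}
\item $\pi_i(E)=\pi_i(E')$ and $\start_{i+1}(E)<\start_{i+1}(E')$, or
\item a rectangle move takes $\pi_i(E)$ to $\pi_i(E')$.
\end{enumerate}
Hence $E$ precedes $E'$ in the breadth-first order of every path.
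\end{lemma}
\begin{proof}
Let $p=\start_{i+1}(E)$, and let the rectangle occupy columns $c$ through $c'$.
In columns $1$ through $p$, the map $\pi_i$ copies row $i$ of $E$ into row
$i+1$ and fills row $i$ with crosses. It changes nothing else.

Suppose the rectangle contains the elbow $(i+1,p)$. This is not its southeast
corner, as row $i+1$ has no elbow farther left. If it is the southwest corner,
then the elbow $(i,p)$ is the northwest corner. Then $\start_{i+1}(E')=c'$, and
the description of $\pi_i$ shows that the parents coincide. If it is the
northwest corner, then $\start_{i+1}(E')=p$ and $\pi_i$ leaves the rectangle
intact, so the second alternative holds.

Now suppose the rectangle avoids $(i+1,p)$. Neither western corner is in row
$i+1$ to the left of $p$, so $\start_{i+1}(E')=p$, and $(i,p)$ is an elbow in
both $E$ and $E'$. We may assume that the rectangle meets row $i$ or $i+1$ in a
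column at most $p$, since otherwise it is unaffected. Then $c'\le p$, for if
not, $(i,p)$ would be the southwest corner and thus a cross of $E'$. Since
$(i+1,c)$ is a cross, row $i+1$ is neither the top nor the bottom row of the
rectangle. If row $i$ is the bottom row, then $\pi_i$ lengthens the rectangle
downward by one row. If row $i$ is the top row, then $\pi_i$ shortens it from
above by one row. If both rows are interior, it is unchanged. In each case the
move in the resulting rectangle takes $\pi_i(E)$ to $\pi_i(E')$.

The last assertion follows by induction on the length of the path.
\end{proof}

\begin{thm}\label{thm:counter}
For $w=216354$, no path from $w_0$ down to $w$ has a breadth-first order that
shells $\LL_w$. In particular, \cite[Conjecture~21]{Mil} is false.
\end{thm}
\begin{proof}
We begin with a way to compare pipe dreams along all paths at once.
\begin{itemize}
\item[$(*)$] Let $u\in S_6$ begin with $216$, and let $X,Y\in\rc(u)$. If a
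rectangle move that changes row $2$ takes $\pi_1\pi_2(X)$ to $\pi_1\pi_2(Y)$,
then $X$ precedes $Y$ in every breadth-first order.
\end{itemize}
Read the indices of a path upward from $u$. Until the first index $2$, the
permutation begins with $216$, so only $4$ and $5$ can occur. From then until
the first index $1$, it begins with $26$, so only $3$, $4$, and $5$ can occur.
The maps $\pi_i$ and $\pi_j$ commute when $|i-j|\ge2$, because they involve
disjoint pairs of rows. So the ancestors $X^*$ and $Y^*$ reached after the
first index $1$ are obtained from $\pi_1\pi_2(X)$ and $\pi_1\pi_2(Y)$ by taking
parents with indices $j\ge3$. These steps do not touch row $2$, so the two pipe
dreams never coincide. By Lemma~\ref{l:rect}, a rectangle move takes $X^*$ to
$Y^*$, and $X^*$ precedes $Y^*$. Their records are initial segments of those of
$X$ and $Y$, which proves $(*)$.

Now consider the following pipe dreams, which have no crosses below row $3$:
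\[
A=\dream{+&\cdot&\cdot&+&+}{\cdot&+&\cdot&\cdot&}{\cdot&\cdot&+&&}\qquad
B=\dream{+&\cdot&\cdot&+&+}{\cdot&\cdot&\cdot&\cdot&}{+&\cdot&+&&}\qquad
C=\dream{+&\cdot&\cdot&+&\cdot}{\cdot&\cdot&\cdot&\cdot&}{+&+&+&&}
\]
Read backward, $A\cup C$ has indices $5413543$. A reduced word for $w$ consists
of a $1$ inserted anywhere into one of $5435$, $5453$, $4543$. Each of these
three occurs exactly once in $543543$, giving $A$, $B$, and $C$ respectively.
So they are the only members of $\rc(w)$ inside $A\cup C$.

The rectangle move from $(2,2)$ to $(3,1)$ takes $A$ to $B$, so $A$ precedes
$B$. Next,
\[
\pi_2(C)=\dream{+&\cdot&\cdot&+&\cdot}{+&+&+&+&}{\cdot&\cdot&\cdot&&}\qquad
\pi_2(B)=\dream{+&\cdot&\cdot&+&+}{+&+&\cdot&\cdot&}{\cdot&\cdot&+&&}
\]
and therefore
\[
\pi_1\pi_2(C)=\dream{+&+&+&+&+}{+&\cdot&\cdot&+&}{\cdot&\cdot&\cdot&&}\qquad
\pi_1\pi_2(B)=\dream{+&+&+&+&+}{+&\cdot&\cdot&\cdot&}{\cdot&\cdot&+&&}
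\]
The last two differ by the rectangle move from $(2,4)$ to $(3,3)$. By $(*)$,
$C$ also precedes $B$.

Let $E'$ be the earlier and $E$ the later of $A$ and $C$. A pipe dream $E''$ as
in the shelling condition would lie inside $A\cup C$ and precede $E$, so it
would equal $E'$. But $E'\minus E$ has two boxes.
\end{proof}

\begin{remark}
Listing the offspring of each pipe dream from right to left reverses the
breadth-first order, and this does not rescue the conjecture. For $216435$,
take
\[
A=\dream{+&\cdot&+&+&+}{\cdot&\cdot&\cdot&\cdot&}{\cdot&+&\cdot&&}\qquad
B=\dream{+&\cdot&+&\cdot&+}{\cdot&\cdot&\cdot&\cdot&}{+&+&\cdot&&}\qquad
C=\dream{+&\cdot&+&\cdot&\cdot}{\cdot&\cdot&\cdot&+&}{+&+&\cdot&&}
\]
Apart from the letter $1$, the reduced words are now $5434$, $5343$, and
$3543$. Each occurs once in $543543$, so again $A$, $B$, and $C$ are the only
reduced pipe dreams for this permutation inside $A\cup C$. The rectangle move
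from $(1,5)$ to $(2,4)$ takes $B$ to $C$, and the one from $(2,3)$ to $(3,2)$
takes $\pi_1\pi_2(B)$ to $\pi_1\pi_2(A)$. By Lemma~\ref{l:rect} and $(*)$, $B$
is the first of the three in every breadth-first order, and hence the last in
its reverse. Since $A\minus C$ has two boxes, the reverse is never a shelling.
\end{remark}

\end{document}
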